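\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE\bf Sharp criteria for de Sitter inflation in inhomogeneous Einstein-Cartan cosmology and spin-density fluctuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
Two criteria for de Sitter inflation with an inflaton and an unpolarized spin fluid are proved in Einstein-Cartan gravity, without symmetry assumptions. The first shows that the exactly de Sitter solutions with a rolling inflaton form five families, and bounds their duration. The second gives an explicit threshold for the nonlinear stability of inflation. Small perturbations whose radius of analyticity exceeds the threshold inflate forever, and their spin-density contrast freezes. For every smaller radius, arbitrarily small perturbations produce a spin-density gradient of fixed size. The threshold is always positive for spinning dust and never exceeds $0.747$ de Sitter radii.
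\end{abstract}
\vspace{1cm}
\begin{center}
{\large PACS numbers: 04.20.Ex, 04.50.Kd, 98.80.Cq}
\end{center}
\newpage

Inflation with spin fluids in Einstein-Cartan (EC) cosmology has been studied mostly through homogeneous models \cite{Gasp,Pop,ILQ} and their linear perturbations \cite{Palle,GdA2}. Garcia de Andrade \cite{GdA} gave a necessary condition for a homogeneous inflaton and spin fluid to produce the flat de Sitter metric, and used COBE data to estimate the spin-density fluctuation. In this letter we remove homogeneity, complete that condition to a classification, and determine when inflation survives nonlinear perturbations.

In general relativity, nonlinear future stability is known for an inflaton \cite{Ring} and for fluids with a cosmological constant \cite{RS,HS,Ol,LW}. The fluid theorems require a nonnegative squared sound speed, and torsion can make it negative. Cauchy problems of that kind are locally unstable in the sense of Hadamard \cite{Met,Mor}. We find the exact amount of analyticity that separates this instability from eternal inflation. We know of no earlier nonlinear stability theorem without symmetry for EC spin fluids. The proofs use time-dependent Fourier weights, as in work on vortex sheets \cite{DR}, and M\'etivier's idea of following exact, highly oscillating analytic solutions \cite{Met}.

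We set $8\pi G=1$ and use the signature $(-+++)$. When torsion is eliminated and the spins are averaged \cite{HHK,Gasp,Pop}, the EC equations become
\begin{gather}
G_{\mu\nu}=T_{\mu\nu}:=\partial_\mu\phi\,\partial_\nu\phi-\big(\tfrac12(\partial\phi)^2+V(\phi)\big)g_{\mu\nu}+(E+P)u_\mu u_\nu+Pg_{\mu\nu},\nonumber\\
\Box\phi=V'(\phi),\qquad \nabla_\mu(nu^\mu)=0. \label{ec}
\end{gather}
Here $n>0$ is the particle density, $\sigma$ is the root mean square spin density, and
\[
E=\rho-\tfrac14\sigma^2,\quad P=p-\tfrac14\sigma^2,\quad \rho=mn^{1+w},\quad p=w\rho,\quad \sigma=sn,
\]
with constants $m,s>0$ and $0\le w\le\frac13$. Put $\mu=dE/dn$. Then $dP=n\,d\mu$ and
\begin{equation}
y:=\frac{\sigma^2}{2(\rho+p)}\propto n^{1-w},\quad n\mu=E+P=(\rho+p)(1-y),\quad c^2:=\frac{dP}{dE}=\frac{w-y}{1-y}. \label{y}
\end{equation}
Let $\rho_*$ be the density at which $y=1$. We begin with exact de Sitter inflation.

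\medskip\noindent{\bf Theorem 1.} {\it Let a smooth solution of (\ref{ec}) have constant curvature $H^2>0$. Then $y\ge1$, $\nabla\phi$ is parallel to $u$, and
\begin{equation}
(u^\mu\partial_\mu\phi)^2=\tfrac12\sigma^2-\rho-p,\qquad V(\phi)=3H^2-\tfrac12(\rho-p). \label{crit}
\end{equation}
Near any point where $y>1$ we have $u=\partial_t$, $\phi=\phi(t)$ and $g=-dt^2+H^{-2}h(t)$. Up to time reversal, $h$ is one of
\begin{gather}
e^{2Ht}g_{\mathbb R^3},\qquad \cosh^2(Ht)\,g_{S^3},\qquad \sinh^2(Ht)\,g_{\mathbb H^3},\nonumber\\
\sinh^2(Ht)\,dx^2+\cosh^2(Ht)\,g_{S^2},\qquad \cosh^2(Ht)\,dx^2+\sinh^2(Ht)\,g_{\mathbb H^2}, \label{five}
\end{gather}
and $n$ is inversely proportional to the volume factor of $h$. Conversely, each of these is a solution wherever $y>1$, with $\phi$ and $V$ defined by (\ref{crit}). On a connected open set where $y=1$, $\phi$ is a constant critical point of $V$ and $u$ is an arbitrary divergence-free unit timelike field.}

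\medskip\noindent{\it Proof.} Since $G_{\mu\nu}=-3H^2g_{\mu\nu}$, the tensor $d\phi\otimes d\phi+n\mu\,u\otimes u$ is a multiple of $g$. Its rank is at most two, so it vanishes. Hence $\mu\le0$ and $\nabla\phi=\pm\sqrt{-n\mu}\,u$. The remaining terms give $V=3H^2+P-\frac12n\mu$, which proves (\ref{crit}). The case $y=1$ now follows directly from (\ref{ec}).

Let $y>1$. By (\ref{crit}), $n$ is a function of $\phi$, and therefore so is $(\partial\phi)^2<0$. Thus $u=-\nabla t$ for a function $t(\phi)$, and the level sets of $t$ are geodesically parallel. Their shape operator obeys $\dot K=H^2I-K^2$, and $\tr K=-\dot n/n$ depends on $t$ alone. Differentiating twice shows that $\tr K^2$ and $\tr K^3$ also depend on $t$ alone. So each level set has constant principal curvatures.

A spacelike hypersurface of de Sitter space with constant principal curvatures is locally either totally umbilical or a standard product $S^j\times\mathbb H^{3-j}$ \cite{Nom}. In the product case the Gauss equation shows that the two distinct principal curvatures have product $H^2$. Integrating $\dot K=H^2I-K^2$ gives (\ref{five}).

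For the converse, $\dot\phi\ne0$, so (\ref{crit}) defines $V$ on the range of $\phi$. The Einstein equation holds by the algebra above. The fluid is separately conserved, so the Bianchi identity gives $(\Box\phi-V')\,d\phi=0$. \hfill$\square$

\medskip
The criterion of \cite{GdA} is the first equation of (\ref{crit}) for the first metric of (\ref{five}), up to the normalization of $\phi$. If $V\ge0$, Theorem 1 gives $\rho_*\le\rho\le6H^2/(1-w)$. The number of e-folds along any flow line is $\frac13\ln(n_{\rm initial}/n_{\rm final})$, and is therefore at most
\[
\frac1{3(1+w)}\ln\frac{6H^2}{(1-w)\rho_*}.
\]
This complements the homogeneous bound without an inflaton in \cite{ILQ}. It also shows that lasting inflation with a spin fluid and $V\ge0$ cannot be exactly de Sitter, so we turn to an asymptotic criterion.

Let $V$ be real analytic. Fix a flat Friedmann solution on $[0,\infty)\times\mathbb T^3$, where $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Its scale factor is $a$, with $a(0)=a_0$, and its matter variables carry bars. We assume that $H=\dot a/a>0$, that $\bar y(0)<1$, and that $(\bar\phi,\dot{\bar\phi})\to(\phi_\infty,0)$, where
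\[
V(\phi_\infty)=3H_\infty^2>0,\qquad V'(\phi_\infty)=0,\qquad V''(\phi_\infty)>0 .
\]
The inflaton need not start near $\phi_\infty$. Since $\dot H=-\frac12(\bar n\bar\mu+\dot{\bar\phi}^2)<0$ and $\bar E>0$, the Friedmann equation shows that $H$ decreases to $H_\infty$. The inflaton then solves a damped oscillator equation with convergent coefficients. Hence $\bar\phi-\phi_\infty$, $\dot{\bar\phi}$ and $H-H_\infty$ decay exponentially. Define
\begin{equation}
\kappa(t)=\frac1a\sqrt{\max\Big(0,\frac{\bar y-w}{1-\bar y}\Big)},\qquad J(t)=\int_0^t\kappa\,dt',\qquad R_*=J(\infty). \label{R}
\end{equation}
Thus $R_*$ is the comoving distance covered at the imaginary sound speed. It is positive exactly when $\bar y(0)>w$, and so always for dust.

Perturbed metrics are written as $g=-dt^2+h_{ij}dx^idx^j$, with $h=a^2\gamma$ and $K=\frac12h^{-1}\dot h=HI+k$. We put $\phi=\bar\phi+f$ and $\nu=n/\bar n=\sigma/\bar\sigma$. For $F=\sum_\xi F_\xi e^{i\xi\cdot x}$ let
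\[
|F|_R=\sum_{\xi\in\mathbb Z^3}e^{R|\xi|}|F_\xi| .
\]
For $R\ge0$ this is a Banach algebra norm. The {\it $R$-size} of initial data is the $|\cdot|_R$ norm of $(\gamma-I,\partial_i\gamma,k,f,\partial_if,\dot f,\nu-1,u_i)$ at $t=0$. Data must satisfy the constraints
\begin{equation}
\tfrac12\big({\rm Scal}(h)+(\tr K)^2-\tr K^2\big)=T_{00},\qquad \nabla^h_jK^j{}_i-\partial_i\tr K=T_{0i}. \label{con}
\end{equation}
Because $\bar\mu\neq0$, these can be solved pointwise for $(n,u_i)$ given any $(h,K,\phi,\dot\phi)$ close enough to the background in $C^2$. Solutions are understood to be smooth in $t$ and analytic in $x$, locally uniformly in $t$. In this class they are unique by the Cauchy-Kovalevskaya theorem \cite{Nish}. Finally, $D$ denotes the gradient projected orthogonally to $u$. The scalar $|D\ln\sigma|$ vanishes on the background and is independent of coordinates.

\medskip\noindent{\bf Theorem 2.} {\it (i) Let $R>R_*$ and $0<r<R-R_*$. There are $\epsilon_0,C,\vartheta>0$ such that all data of $R$-size $\epsilon\le\epsilon_0$ have a solution on $[0,\infty)\times\mathbb T^3$. It is future causally geodesically complete and satisfies
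\[
|D\ln\sigma|\le C\epsilon,\qquad |k|_r+|f|_r\le C\epsilon e^{-\vartheta t}.
\]
Its curvature tends exponentially to that of de Sitter space with Hubble rate $H_\infty$. The fields $\gamma$ and $\sigma/\bar\sigma$ converge in $|\cdot|_r$ to limits within $C\epsilon$ of $I$ and $1$.

(ii) Let $0\le R<R_*$. There are $\tau,\eta_0>0$ and a sequence of data, with $R$-size tending to zero, whose solutions exist on $[0,\tau]\times\mathbb T^3$ and satisfy
\[
\sup_{t=\tau}|D\ln\sigma|\ge\eta_0 .
\]
Moreover, the second derivative of $\ln\sigma$ along a unit field orthogonal to $u$ is unbounded along the sequence at $t=\tau$.}

\medskip
Both parts rest on one estimate. On $[0,\tau]$ or $[0,\infty)$ consider
\begin{equation}
\dot U=L_0U+b(t)\big[A^j(t,U)\partial_jU+F(t,U)\big],\qquad F(t,0)=0. \label{sys}
\end{equation}
Here $L_0$ is a constant matrix and $b>0$ is continuous and integrable. The functions $A^j,F$ are continuous in $t$, and holomorphic and uniformly bounded for $U$ in a fixed polydisc about $0$. Let $S_\xi(t,t')$ be the propagator of the Fourier mode $\xi$ for the linearization at $U=0$.

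\medskip\noindent{\bf Lemma.} {\it Suppose that for some integrable $\ell\ge0$,
\begin{equation}
\|S_\xi(t,t')\|\le C_0\exp\Big(|\xi|\int_{t'}^t\ell\Big)\qquad(t\ge t'). \label{prop}
\end{equation}
Let $0<\delta\le1$, and suppose that $\lambda(t)=\lambda_0-\int_0^t(\ell+\delta b)$ stays positive. There are $c_1,C_1>0$, independent of $\delta$ and $\lambda_0$, such that if $\epsilon=|U(0)|_{\lambda_0}\le c_1\delta$, then (\ref{sys}) has a solution on the whole interval with
\[
|U(t)|_{\lambda(t)}\le C_1\epsilon,\qquad |U(t)-U^{\rm lin}(t)|_{\lambda(t)}\le C_1\epsilon^2/\delta .
\]
Here $U^{\rm lin}$ is the linear solution with the same data.}

\medskip\noindent{\it Proof.} On functions with continuous Fourier coefficients use the complete norm
\[
\|U\|=\sum_\xi\Big[\sup_te^{\lambda|\xi|}|U_\xi|+\delta\int b\,|\xi|\,e^{\lambda|\xi|}|U_\xi|\,dt\Big].
\]
By (\ref{prop}),
\[
e^{\lambda(t)|\xi|}\|S_\xi(t,t')\|\le C_0e^{\lambda(t')|\xi|}\exp\Big(-\delta|\xi|\int_{t'}^tb\Big).
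\]
The last factor is at most $1$, and so is its integral against $\delta b|\xi|\,dt$ over $t\ge t'$. By Duhamel's formula, the linear solution with source $\mathcal N$ therefore obeys
\[
\|U\|\le2C_0\Big(|U(0)|_{\lambda_0}+\int|\mathcal N|_{\lambda}\,dt\Big).
\]
The nonlinear remainder in (\ref{sys}) is
\[
\mathcal N(U)=b\big[(A^j(t,U)-A^j(t,0))\partial_jU+F(t,U)-F_U(t,0)U\big].
\]
We have $|U|_\lambda\le\|U\|$ and $\int b\,|\partial_jU|_\lambda\,dt\le\|U\|/\delta$. Expanding in power series and using the algebra property gives, for small $U$ and $U'$,
\[
\int|\mathcal N(U)-\mathcal N(U')|_\lambda\,dt\le C\delta^{-1}(\|U\|+\|U'\|)\|U-U'\| .
\]
For small $c_1$ the Duhamel map is thus a contraction of the ball $\|U\|\le4C_0\epsilon$, and both bounds follow. Real data give a real solution, and the equation gives its time regularity. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2(i). Step 1: the evolution equations.} Introduce
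\[
Y_l=\frac{\partial_l\gamma}{a},\quad \chi=\dot f,\quad \psi_i=\frac{\partial_if}{a},\quad q_i=\mu u_i,\quad d=\ln\big(\nu u^0\sqrt{\det\gamma}\big),
\]
together with
\[
z=\frac1{a\bar\mu},\qquad M=\frac\mu{\bar\mu}=\frac{\nu^w-\bar y\nu}{1-\bar y},\qquad Q=\sqrt{M^2+z^2\gamma^{ij}q_iq_j}.
\]
Then $u^0=Q/M$. The function $z$ is comparable to $a^{3w-1}$, so it is bounded, and it converges as $t\to\infty$. By the implicit function theorem, $\nu$ is a holomorphic function of $(\gamma,d,zq)$ near $(I,0,0)$, uniformly for $\bar y\in[0,\bar y(0)]$.

Particle conservation and the Euler equation $u^\alpha(\partial_\alpha q_\beta-\partial_\beta q_\alpha)=0$, with $q_0=-\bar\mu Q$, read
\begin{gather}
\dot d=-v^i\partial_id-\partial_iv^i,\qquad v^i=\frac za\,\frac{\gamma^{ij}q_j}{Q},\nonumber\\
\dot q_i=-v^j(\partial_jq_i-\partial_iq_j)-\bar\mu\,\frac{w\nu^{w-1}-\bar y}{1-\bar y}\,\frac MQ\,\partial_i\nu-\frac z{2aQ}\,\partial_i(\gamma^{jl}q_jq_l). \label{fl}
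\end{gather}
The spatial Ricci equation is
\[
\dot K+(\tr K)K+h^{-1}{\rm Ric}(h)=h^{-1}(d\phi\otimes d\phi+n\mu\,u\otimes u)+\big(V+\tfrac12(\rho-p)\big)I,
\]
where $d\phi$ and $u$ are restricted to the slice. Subtracting the background from it and from the inflaton equation gives
\begin{align}
\dot\gamma&=\gamma k+k^T\gamma,\nonumber\\
\dot Y_l&=-HY_l+Y_lk+k^TY_l+a^{-1}(\gamma\,\partial_lk+\partial_lk^T\gamma),\nonumber\\
\dot k&=-3Hk-(\tr k)(HI+k)+\gamma^{-1}\Big(-\mathcal R+\psi\otimes\psi+\bar n\bar\mu z^2\frac\nu M\,q\otimes q\Big)\nonumber\\
&\qquad+\big[V(\bar\phi+f)-V(\bar\phi)+\tfrac12(1-w)\bar\rho\,(\nu^{1+w}-1)\big]I, \label{gr}\\
\dot f&=\chi,\qquad \dot\psi_i=-H\psi_i+a^{-1}\partial_i\chi,\nonumber\\
\dot\chi&=-3H\chi-(\tr k)(\dot{\bar\phi}+\chi)-V'(\bar\phi+f)+V'(\bar\phi)+a^{-1}\gamma^{ij}\partial_i\psi_j+Y*\psi.\nonumber
\end{align}
Here $*$ denotes a bilinear expression with coefficients polynomial in $\gamma^{-1}$, and $\mathcal R=a^{-2}{\rm Ric}(\gamma)$ is written in the symmetric form
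\[
\mathcal R_{ij}=\frac{\gamma^{lm}}{2a}\big(\partial_lY_{imj}+\partial_lY_{jmi}-\partial_lY_{mij}-\partial_{(i}Y_{j)lm}\big)+(Y*Y)_{(ij)} .
\]

Conversely, a solution of (\ref{fl}) and (\ref{gr}) arising from constrained data solves (\ref{ec}). Indeed, the quantities $Y_l-a^{-1}\partial_l\gamma$, $\psi_i-a^{-1}\partial_if$ and $\gamma k-k^T\gamma$ obey linear homogeneous ordinary differential equations, so they stay zero. The matter equations then give $\nabla^\mu T_{\mu\nu}=0$. For $\mathcal E_{\mu\nu}=G_{\mu\nu}-T_{\mu\nu}$, the spatial Ricci equation gives $\mathcal E_{ij}=\mathcal E_{00}h_{ij}$. The Bianchi identity becomes
\[
\partial_t\mathcal E_{00}=h^{ij}\partial_i\mathcal E_{0j}+O(\mathcal E),\qquad \partial_t\mathcal E_{0i}=\partial_i\mathcal E_{00}+O(\mathcal E).
\]
This is a linear homogeneous symmetric hyperbolic system, with zero data by (\ref{con}). Hence $\mathcal E=0$.

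\medskip\noindent{\it Step 2: reduction to (\ref{sys}).} Let $Z=(\gamma-I,d,q)$ and $W=(k,Y,f,\chi,\psi)$. Define
\[
LW=\big(-3H_\infty k-H_\infty(\tr k)I,\ -H_\infty Y,\ \chi,\ -3H_\infty\chi-V''(\phi_\infty)f,\ -H_\infty\psi\big).
\]
The spectrum of $L$ lies in the open left half-plane. Choose $\vartheta>0$ so that the same holds for $L+\vartheta$, and so that
\[
a^{-1},\quad H-H_\infty,\quad \bar\phi-\phi_\infty,\quad \dot{\bar\phi},\quad \bar\rho,\quad \bar n\bar\mu,\quad \bar\mu(w+\bar y)
\]
are all $O(e^{-2\vartheta t})$. The last is $O(a^{-3w})$ if $w>0$ and $O(a^{-3})$ if $w=0$.

Every term of (\ref{fl}) has a coefficient $O(e^{-2\vartheta t})$, and $\dot\gamma$ is linear in $W$. Every term of $\dot W-LW$ either has such a coefficient, or is undifferentiated and at least quadratic in $W$. Therefore $U=(Z,e^{\vartheta t}W)$ solves a system (\ref{sys}) with $b=e^{-\vartheta t}$ and $L_0=0\oplus(L+\vartheta)$. For small data, $|U(0)|_R$ is at most a constant times the $R$-size.

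\medskip\noindent{\it Step 3: the symbol.} For a unit vector $\omega$, the matrix $bA^j(t,0)\omega_j$ is block triangular. The rows of $\gamma$ and $f$ vanish. The block $(\chi,\psi)$ has eigenvalues $0,\pm1/a$.

The block $(k,Y)$ is off-diagonal. Its square acts on $k$, with symmetric part $\hat k$, as $a^{-2}\Pi$, where
\[
\Pi k=\hat k+(\tr\hat k)\,\omega\otimes\omega-\omega\otimes\hat k\omega-\hat k\omega\otimes\omega .
\]
Take $\omega=(1,0,0)$. Then $\Pi$ keeps the transverse entries of $\hat k$, removes the mixed ones, and replaces $\hat k_{11}$ by $\hat k_{22}+\hat k_{33}$. So $\Pi^2=\Pi$, and the eigenvalues of this block are again $0,\pm1/a$.

The linearization of (\ref{fl}) is
\[
\dot d=-(z/a)\,\partial_iq_i,\qquad \dot q_i=-\bar\mu\bar c^2\,\partial_i\big(d-\tfrac12\tr\gamma\big),
\]
so the fluid block has eigenvalues $0,\pm\bar c/a$. Consequently, the largest real part of an eigenvalue of $B(t,\omega)=ibA^j(t,0)\omega_j$ is $\kappa(t)$.

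\medskip\noindent{\it Step 4: the propagator.} We claim that for every $\eta>0$, (\ref{prop}) holds with $\int_0^\infty\ell\le R_*+3\eta$.

There is an inner product in which $L_0$ is dissipative. In it, a linear mode $X$ satisfies $\frac d{dt}|X|\le C_2b\,(1+|\xi|)|X|$. Choose $\tau>0$ with $C_2\int_\tau^\infty b\le\eta$, and put $\ell=C_2b$ for $t>\tau$.

Now fix a point of $[0,\tau]\times S^2$. Triangularizing $B$ and rescaling the basis gives a Hermitian inner product with ${\rm Re}\langle BX,X\rangle\le(\kappa+\eta/\tau)|X|^2$ at that point. By continuity the inequality holds in a neighbourhood, with $2\eta/\tau$ in place of $\eta/\tau$. Take a finite subcover. By the Lebesgue number lemma, $[0,\tau]$ splits into finitely many intervals such that, for each interval and each $\omega$, one of these inner products works throughout. On such an interval,
\[
\tfrac d{dt}|X|\le\big(|\xi|(\kappa+2\eta/\tau)+C\big)|X| .
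\]
The changes of norm cost a factor independent of $\xi$. This proves the claim, with $\ell=\kappa+2\eta/\tau$ on $[0,\tau]$.

\medskip\noindent{\it Step 5: conclusion.} Choose $r<r'<R-R_*$, and take $\eta$ and $\delta$ so small that $\lambda(t)\ge r'$ when $\lambda_0=R$. The Lemma gives a global solution with
\[
|Z|_{r'}\le C\epsilon,\qquad |W|_{r'}\le C\epsilon e^{-\vartheta t}.
\]
The equations then give $|\dot Z|_r+|\dot W|_r\le C\epsilon e^{-\vartheta t}$. So $Z$ converges, and hence so does $\nu$. The spatial part of $u$ has length $O(\epsilon)$, $\partial_t\ln\sigma$ is bounded, and $\partial_i\ln\sigma=O(\epsilon)$. This gives $|D\ln\sigma|\le C\epsilon$.

In an orthonormal frame, $K-H_\infty I$, $\dot K$, $\nabla^hK$ and the curvature of $h$ are all $O(e^{-\vartheta t})$. The Gauss, Codazzi and Ricci equations give the convergence of the spacetime curvature.

Finally, $K$ is positive definite for small $\epsilon$. Along a future causal geodesic with affine parameter $\varsigma$ we have $t''=-K_{ij}x'^ix'^j\le0$, so $dt/d\varsigma$ is bounded. The slices are compact, so the geodesic can be extended as long as $t$ is bounded. It therefore exists for all $\varsigma\ge0$. \hfill$\square$

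\medskip\noindent{\it Proof of Theorem 2(ii). Step 1: plane symmetry.} Since $\bar y$ decreases, we can choose $\tau$ with $J(\tau)>R$ and $\bar c^2<0$ on $[0,\tau]$. Take fields depending only on $t$ and $x=x^1$, with
\begin{gather*}
\gamma={\rm diag}(e^{2\beta_1},e^{2\beta_2},e^{2\beta_2}),\qquad e_1=a^{-1}e^{-\beta_1}\partial_x,\\
u=\cosh\alpha\,\partial_t+\sinh\alpha\,e_1,\qquad e=\sinh\alpha\,\partial_t+\cosh\alpha\,e_1 .
\end{gather*}
Put $k_i=\dot\beta_i$, $\zeta=e_1\beta_2$, $\psi=e_1f$ and $\Delta=\ln\nu$. The eigenvalues of the Ricci tensor of $h$ are $-2(e_1\zeta+\zeta^2)$ and, twice, $-(e_1\zeta+2\zeta^2)$. The evolution equations are
\begin{gather*}
\dot\beta_i=k_i,\qquad \dot\zeta=e_1k_2-(H+k_1)\zeta,\qquad \dot k_1=2e_1\zeta+\cdots,\qquad \dot k_2=e_1\zeta+\cdots,\\
\dot f=\chi,\qquad \dot\psi=e_1\chi-(H+k_1)\psi,\qquad \dot\chi=e_1\psi+\cdots,\\
u(\ln n)+e(\alpha)+(3H+k_1+2k_2)\cosh\alpha+2\zeta\sinh\alpha=0,\\
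u(\alpha)+c^2e(\ln n)+(H+k_1)\sinh\alpha=0 .
\end{gather*}
The dots stand for undifferentiated analytic terms that vanish on the background. The last two equations can be solved for $\dot\Delta$ and $\dot\alpha$, and the linear principal part is $\dot\Delta=-a^{-1}\partial_x\alpha$, $\dot\alpha=|\bar c|^2a^{-1}\partial_x\Delta$. This is a system (\ref{sys}) on $[0,\tau]$ for $U=(\beta_i,k_i,\zeta,f,\chi,\psi,\Delta,\alpha)$, with $b=1$ and $L_0=0$. The constraints propagate as before.

\medskip\noindent{\it Step 2: linear growth.} For a linear mode $e^{i\xi x}$ use the variables
\[
X_\pm=|\bar c|\Delta\mp i\alpha,\quad k_2\pm\zeta,\quad \chi\pm\psi,\quad k_1-2k_2,\quad \beta_1,\quad \beta_2,\quad f .
\]
They satisfy $\dot X=(\xi\Lambda(t)+O(1))X$, where $\Lambda$ is diagonal. Its entries are $\pm\kappa$ for $X_\pm$, and $\pm i/a$ or $0$ for the others. So (\ref{prop}) holds with $\ell=\kappa$ exactly.

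Let $\xi=N>0$, and let $X'$ collect all components except $X_+$. Then
\[
\tfrac d{dt}|X_+|\ge N\kappa|X_+|-C|X|,\qquad \tfrac d{dt}|X'|\le C|X| .
\]
Since $\kappa$ has a positive minimum on $[0,\tau]$, the cone $|X'|\le\frac12|X_+|$ is invariant for large $N$. Inside it, $|\Delta_N|\ge|X_+|/(4|\bar c|)$. Hence linear data in the cone satisfy
\begin{equation}
|\Delta_N(\tau)|\ge c_2\,e^{NJ(\tau)}|X_+(0)|, \label{grow}
\end{equation}
with $c_2>0$ independent of $N$.

\medskip\noindent{\it Step 3: constrained data.} In this step background quantities are evaluated at $t=0$. For an integer $N$ and an amplitude $\varepsilon$, set $\beta_1=f=\chi=0$ and
\[
\beta_2=\frac{\bar n\bar\mu a_0^2\,\varepsilon}{2N^2}\cos Nx,\qquad k_2=-\frac{k_1}2=\frac{\bar n\bar\mu a_0|\bar c|\,\varepsilon}{2N}\cos Nx .
\]
The constraints (\ref{con}) become
\begin{align*}
-2e_1\zeta-3\zeta^2-3k_2^2&=E(n)-\bar E+n\mu\sinh^2\alpha,\\
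2e_1k_2+6\zeta k_2&=n\mu\sinh\alpha\cosh\alpha .
\end{align*}
They express $(\Delta,\alpha)$ as a holomorphic function of the left sides. Whenever $\varepsilon e^{N\lambda}$ is small, we obtain
\begin{equation}
\Delta=\varepsilon\cos Nx+O(\varepsilon^2e^{2N\lambda}),\qquad \alpha=-|\bar c|\,\varepsilon\sin Nx+O(\varepsilon^2e^{2N\lambda}) \label{data}
\end{equation}
in $|\cdot|_\lambda$, uniformly in $N$. The part of the data that is linear in $\varepsilon$ has $X_+=|\bar c|\varepsilon$ and $X_-=0$ at frequency $N$, and all other components are $O(\varepsilon/N)$. It lies in the cone for large $N$.

\medskip\noindent{\it Step 4: nonlinear growth.} For a small $\eta>0$, take
\[
\varepsilon=\frac\eta N\,e^{-NJ(\tau)},\qquad \delta=\frac1N,\qquad \lambda_0=J(\tau)+\frac{\tau+1}N .
\]
The $R$-size of the data is $O(\varepsilon e^{NR})$, which tends to zero as $N\to\infty$. Also $|U(0)|_{\lambda_0}\le C\eta/N$, so the Lemma applies for small $\eta$ independent of $N$, with $\lambda(\tau)=1/N$. Combining it with (\ref{grow}) and (\ref{data}) gives
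\[
|U(\tau)|_{1/N}\le\frac{C\eta}N,\qquad |\Delta_N(\tau)|\ge\frac{c_3\eta-C\eta^2}N ,
\]
with $c_3>0$. Fix $\eta$ so that $C\eta\le c_3/2$. At $t=\tau$ we then have
\[
\sup|\partial_x\Delta|\ge\tfrac12c_3\eta,\qquad \sup|\partial_x^2\Delta|\ge\tfrac12c_3\eta N .
\]
The bound on $|U(\tau)|_{1/N}$ and the equations show that the spacetime derivatives of $U$ of order $j\le2$ are $O(N^{j-1})$. Hence
\[
e(\ln\sigma)=a^{-1}\partial_x\Delta+O(N^{-1}),\qquad e(e(\ln\sigma))=a^{-2}\partial_x^2\Delta+O(1).
\]
Since $|D\ln\sigma|=|e(\ln\sigma)|$, both claims follow. \hfill$\square$

\medskip
Convergence in $|\cdot|_R$ with $R>0$ implies convergence in $C^\infty$. Inflation with spinning dust is therefore unstable in the $C^\infty$ topology for every $s>0$, whereas spinless dust with a cosmological constant is stable \cite{HS}.

The threshold has a universal bound. Put $\hat a=a/a_0$. By concavity, $\bar y<\hat a^{-3(1-w)}\le w+(1-w)\hat a^{-3}$, so $(\bar y-w)/(1-\bar y)<1/(\hat a^3-1)$. Using $H\ge H_\infty$ in (\ref{R}),
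\begin{equation}
a_0R_*<\frac1{H_\infty}\int_1^\infty\frac{d\hat a}{\hat a^2\sqrt{\hat a^3-1}}=\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(1/3)}\,\frac1{H_\infty}<\frac{0.747}{H_\infty}.
\end{equation}
The integral is the best possible constant. It is approached for dust with $\bar\phi\equiv\phi_\infty$, as $\bar y(0)\to1$ and $\rho_*/H_\infty^2\to0$. Thus sufficiently small data that are analytic on three quarters of a de Sitter radius inflate forever, for every background considered here.

We finish with the density fluctuations. Since $\sigma\propto n$ and $dE=\mu\,dn$, every solution with $y\neq1$ obeys the elementary identity
\begin{equation}
D\ln\sigma=\frac{D\rho}{\rho+p}=\frac{DE}{E+P}. \label{id}
\end{equation}
For radiation of temperature $T$, where $\rho\propto T^4$, this equals $3D\ln T$. It replaces the relation $\delta\rho/\rho=T^{-1}\delta\sigma/\sigma$ of \cite{GdA}, which depends on the unit of temperature. If, as in \cite{GdA}, the COBE amplitude $\delta T/T\approx10^{-5}$ \cite{COBE} is assigned to the spinning matter, then $\delta\sigma/\sigma\approx3\times10^{-5}$ for radiation. Theorem 2 supplies the dynamics that (\ref{id}) lacks. Above the threshold the contrast tends to a fixed analytic pattern, although $\sigma$ dilutes as $a^{-3}$. By (\ref{grow}), a growing linear mode of large wave number $N$ is below the COBE level at time $\tau$ only if its initial amplitude was at most $10^{-5}Ce^{-NJ(\tau)}$.

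These results concern the averaged spin fluid. We have not modelled reheating or the transfer of fluctuations to last scattering, and the endpoint $R=R_*$ of Theorem 2 remains undecided.

\section*{Acknowledgments}
The question and the matter model are taken from \cite{GdA} and \cite{Gasp}.

\end{document}
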